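\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Moser--Trudinger inequality on noncommutative tori\\ and the Brjuno condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We find the sharp form of the Moser--Trudinger inequality
$$\sup_{\tau(a)=0,\ \|\nabla a\|_2\le1}\tau\big(e^{\alpha|a|^2}\big)<\infty$$
on the noncommutative two-torus $A_\theta$. If $\theta=p/q$ in lowest terms, it holds exactly for $\alpha\le4\pi q$. If $\theta$ is irrational, it holds for every $\alpha$, and
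$$\sup_{\tau(a)=0,\ \|\nabla a\|_2\le1}\|a\|^2=\frac1{4\pi}\sum_{n\ge0}\frac{\log q_{n+1}}{q_n}+O(1)$$
uniformly in $\theta$, where the $q_n$ are the denominators of the convergents of $\theta$. Thus the critical Sobolev space $H^1$ is contained in $A_\theta$ if and only if $\theta$ is a Brjuno number.\\
For irrational $\theta$ we also compute the critical exponent for each growth $e^{\alpha|a|^\gamma}$, $\gamma>2$, and prove that extremals exist below it.
\end{abstract}

\section*{Introduction}
A function on a surface with finite Dirichlet energy need not be bounded, but it is exponentially integrable. This was shown by Trudinger \cite{Tru}. The best exponent was found by Moser \cite{Mos} for planar domains and by Fontana \cite{Fon} for closed surfaces. On the torus $\R^2/\Z^2$, the integral of $e^{\alpha u^2}$ is bounded over functions with mean zero and energy at most one precisely when $\alpha\le4\pi$.

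We ask what becomes of these facts on the noncommutative torus $A_\theta$ of Connes and Rieffel \cite{Con,Rie}. This is the universal $C^*$-algebra generated by two unitaries with
$$VU=e(\theta)UV,\qquad e(x):=e^{2\pi ix}.$$
For $k=(m,l)\in\Z^2$ put $W_k=U^mV^l$. A \emph{polynomial} is a finite sum $a=\sum a_kW_k$, and its \emph{frequencies} are the $k$ with $a_k\ne0$. The formula $\tau(a)=a_0$ defines a faithful trace, and the $W_k$ are an orthonormal basis of $L^2(\tau)$. We write $\|a\|$ for the operator norm and set
$$\|\nabla a\|_2^2=4\pi^2\sum_k|k|^2|a_k|^2,\qquad H^s=\Big\{a\in L^2(\tau):\sum_k|k|^{2s}|a_k|^2<\infty\Big\},$$
$$\cB=\{a\in H^1:\ \tau(a)=0,\ \|\nabla a\|_2\le1\}.$$
For $\theta=0$ these are the usual objects on $\R^2/\Z^2$.

Sobolev spaces on $A_\theta$ were studied by Spera \cite{Spe}, by Rosenberg \cite{Ros} in connection with nonlinear elliptic equations, and systematically by Xiong, Xu and Yin \cite{XXY}. The general theory gives the commutative embedding theorems, with exponents independent of $\theta$. Analysis on $A_\theta$ can nevertheless depend on $\theta$, as Ricard \cite{Ric} showed for Fourier multipliers. The observation that the Sobolev lemma improves for a restricted class of irrational $\theta$ is, as far as we recall, due to Polishchuk \cite{Pol}. We claim no priority for it and do not use it. To our knowledge, two basic questions have remained open: what is the best Moser--Trudinger exponent on $A_\theta$, and for exactly which $\theta$ is every element of $H^1$ bounded?

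We answer both. For irrational $\theta$, the square of the norm of the embedding $H^1\subset A_\theta$ on mean zero elements equals $1/4\pi$ times the Brjuno sum of $\theta$, up to an absolute additive constant (Theorem \ref{thm:brjuno}). The statement has the same shape as the estimate of Yoccoz \cite{Yoc} and Buff--Ch\'eritat \cite{BC} for the size of quadratic Siegel disks. We also characterize the embedding $H^s\subset A_\theta$ for $s<1$ (Theorem \ref{thm:frac}).

The best Moser--Trudinger exponent is $4\pi q$ at $\theta=p/q$, endpoint included, and it is infinite at irrational $\theta$ (Theorem \ref{thm:mt}). For irrational numbers which are not Brjuno, the critical growth lies between $e^{\alpha|a|^2}$ and boundedness. We compute the critical exponent for $e^{\alpha|a|^\gamma}$, and every power $\gamma>2$ turns out to be critical for some $\theta$ (Theorem \ref{thm:gamma} and Corollary \ref{cor:examples}). Below that exponent the supremum is attained (Theorem \ref{thm:ext}).

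The reason behind these results is that each convergent $p_n/q_n$ of $\theta$ governs one range of frequencies. Between $q_n$ and $\sqrt{q_nq_{n+1}}$ the algebra behaves like an algebra of $q_n\times q_n$ matrix functions on a surface, and the classical logarithm appears, divided by $q_n$. Between $\sqrt{q_nq_{n+1}}$ and $q_{n+1}$ essentially no further concentration is possible.

Section 1 treats the critical Sobolev embedding, Section 2 exponential integrability, and Section 3 extremals. The letters $c,C$ denote positive constants, which are absolute unless a dependence is indicated.

\section{The critical Sobolev embedding on irrational tori}
We start from what is known for all values of the parameter; see \cite{XXY}.

\begin{theorem}
For every $\theta\in\R$, one has $H^s\subset A_\theta$ if $s>1$, and $H^1\subset L^r(\tau)$ if $r<\infty$.
\end{theorem}

For irrational $\theta$, let $p_n/q_n$, $n\ge0$, be its convergents. We use the standard facts \cite{Khi}
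\begin{equation}\label{eq:cf}
1=q_0\le q_1\le\cdots,\qquad q_{n+2}\ge2q_n,\qquad|q_n\theta-p_n|\le\frac1{q_{n+1}},
\end{equation}
which imply $\sum_n(1+\log q_n)/q_n\le C$. Put
$$\rho_n=\sqrt{q_nq_{n+1}},\qquad B_N=\sum_{n=0}^N\frac{\log q_{n+1}}{q_n},\qquad B(\theta)=\lim_{N\to\infty}B_N.$$
Note that $\rho_{n+1}\ge\sqrt2\rho_n$. One calls $\theta$ a \emph{Brjuno number} if $B(\theta)<\infty$. Let $S(\theta)$ be the supremum of $\|a\|^2$ over the polynomials in $\cB$.

\begin{theorem}\label{thm:brjuno}
There is an absolute constant $C$ such that, for every irrational $\theta$,
$$\frac{B(\theta)}{4\pi}-C\le S(\theta)\le\frac{B(\theta)}{4\pi}+C.$$
If $\theta$ is a Brjuno number, then $H^1\subset A_\theta$. Otherwise $H^1$ contains an unbounded operator.
\end{theorem}

\begin{theorem}\label{thm:frac}
Let $\theta$ be irrational and $0<s<1$. Then $H^s\subset A_\theta$ if and only if
$$\sum_{n\ge0}\frac{q_{n+1}^{1-s}}{q_n^s}<\infty.$$
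\end{theorem}

\begin{remark}
Let $\nu=1+\limsup_n(\log q_{n+1}/\log q_n)$ be the irrationality exponent of $\theta$. The series converges for $s>1-1/\nu$ and diverges for $s<1-1/\nu$. For almost every $\theta$ the threshold is therefore $1/2$, as on a circle.
\end{remark}

Our main tool is the family of representations $\pi_x$, $x\in\R$, on $\ell^2(\Z)$ given by
$$\pi_x(U)\delta_u=\delta_{u+1},\qquad\pi_x(V)\delta_u=e(x+u\theta)\delta_u.$$
Since $\tau(a)=\int_0^1\langle\pi_x(a)\delta_0,\delta_0\rangle dx$ and $\tau$ is faithful, $\|a\|=\sup_x\|\pi_x(a)\|$.

The first lemma compares $\theta$ with a nearby rational on intervals of $\Z$ of suitable length. This kind of localization is familiar from the spectral theory of the almost Mathieu operator; see \cite{AMS}. By a \emph{$q$-square} we mean a translate of $\{0,\dots,q-1\}^2$ in $\Z^2$.

\begin{lemma}\label{lem:square}
Let $\theta\in\R$, let $p/q$ be in lowest terms, and suppose that $\eta:=q^2|\theta-p/q|\le1$. If the frequencies of $a$ lie in a $q$-square, then
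$$\|a\|^2\le q\,(1+C\sqrt\eta)\,\|a\|_2^2.$$
\end{lemma}

\begin{proof}
After multiplying by some $W_k$, we may assume that the square is $\{0,\dots,q-1\}^2$. Put $g_m(y)=\sum_{l=0}^{q-1}a_{(m,l)}e(ly)$. For unit vectors $\xi,\zeta\in\ell^2(\Z)$,
$$|\langle\pi_x(a)\xi,\zeta\rangle|\le\Sigma:=\sum_{m=0}^{q-1}\sum_{u\in\Z}|g_m(x+u\theta)|\,|\xi(u)|\,|\zeta(u+m)|.$$
Fix an integer $L\ge2q$ and an interval $I$ of $L$ consecutive integers. There is $y\in\R$ such that $|x+u\theta-y-up/q|\le L\eta/q^2$ for all $u\in I$. For $r\in\Z/q\Z$, let $G_m(r)$ be the maximum of $|g_m(x+u\theta)|$ over $u\in I$ with $u\equiv r$. Taylor's formula gives
$$G_m(r)\le\sum_{j\ge0}\frac1{j!}\Big(\frac{L\eta}{q^2}\Big)^j\big|g_m^{(j)}(y+rp/q)\big|.$$
By Parseval's identity on $\Z/q\Z$,
$$\sum_{m,r}\big|g_m^{(j)}(y+rp/q)\big|^2\le q(2\pi q)^{2j}\|a\|_2^2.$$
Hence, by Minkowski's inequality,
$$\Big(\sum_{m,r}G_m(r)^2\Big)^{1/2}\le G:=\sqrt q\,e^{2\pi L\eta/q}\|a\|_2.$$
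Let $\xi_I(r)$ and $\zeta_I(r)$ be the $\ell^2$ norms of $\xi$ and $\zeta$ on $I\cap(r+q\Z)$. The map $(m,r)\mapsto(r,r+m)$ is a bijection onto $(\Z/q\Z)^2$. So two applications of the Cauchy--Schwarz inequality bound the part of $\Sigma$ with $u,u+m\in I$ by
$$\sum_{m,r}G_m(r)\,\xi_I(r)\,\zeta_I(r+m)\le G\,\|\xi1_I\|\,\|\zeta1_I\|.$$
Now sum over all $I$. Each pair $u,u+m$ lies in at least $L-q$ intervals, and $\sum_I\|\xi1_I\|\|\zeta1_I\|\le L$. Therefore
$$\|a\|\le(1-q/L)^{-1}e^{2\pi L\eta/q}\sqrt q\,\|a\|_2.$$
Take $L=\lceil2q/\sqrt\eta\,\rceil$ if $\eta>0$, and let $L\to\infty$ if $\eta=0$.
\end{proof}

\begin{lemma}\label{lem:annulus}
Let $\theta\in\R$, and suppose that an integer $q\ge1$ and a number $\sigma$ satisfy
\begin{equation}\label{eq:sigma}
\|a\|^2\le\sigma\|a\|_2^2\quad\text{whenever the frequencies of $a$ lie in a $q$-square.}
\end{equation}
If $q\le r\le R$ and the frequencies of $a$ satisfy $r\le|k|\le R$, then
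\begin{equation}\label{eq:annulus}
\|a\|^2\le\frac\sigma{q^2}\Big(\frac1{2\pi}\log\frac Rr+C\frac qr\Big)\|\nabla a\|_2^2,
\end{equation}
and, for $0<s<1$,
\begin{equation}\label{eq:annuluss}
\|a\|^2\le C(s)\frac\sigma{q^2}R^{2-2s}\sum_k|k|^{2s}|a_k|^2.
\end{equation}
\end{lemma}

\begin{proof}
Tile $\R^2$ by the squares $qj+[0,q)^2$, $j\in\Z^2$. For each tile $Q$ containing a frequency of $a$, let $a_Q$ be the corresponding part of $a$, and let $d_Q$ be the least modulus of its frequencies. For $0<s\le1$,
$$\|a\|^2\le\sigma\Big(\sum_Q\|a_Q\|_2\Big)^2\le\sigma\Big(\sum_Qd_Q^{-2s}\Big)\sum_k|k|^{2s}|a_k|^2.$$
Every $y\in Q$ satisfies $r-2q\le|y|\le R+2q$ and $d_Q\ge\max\{r,|y|-2q\}$. Integrating over the tiles,
$$q^2\sum_Qd_Q^{-2}\le C\frac qr+2\pi\int_r^R\frac{t+2q}{t^2}\,dt\le2\pi\log\frac Rr+C\frac qr.$$
This proves \eqref{eq:annulus}. Since also $d_Q\ge|y|/3$ and $|y|\le3R$, we have $q^2\sum_Qd_Q^{-2s}\le C(s)R^{2-2s}$ for $s<1$, which proves \eqref{eq:annuluss}.
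\end{proof}

For the lower bound we need a single state which nearly saturates Lemma \ref{lem:square} at all the convergents at once. We obtain it from a set of integers with restricted digits in the Ostrowski numeration system.

\begin{lemma}\label{lem:state}
Let $\theta$ be irrational and $N\ge0$. There is a state $\omega$ on $A_\theta$ such that
$$M(R):=\sum_{k\in\Z^2}e^{-\pi|k|^2/R^2}|\omega(W_k)|^2$$
satisfies, for all $n\le N$ and $q_n\le R\le\rho_n$,
$$M(R)\ge\frac{R^2}{q_n}\max\Big\{c,\ 1-\frac{q_n}R-C\frac R{\rho_n}\Big\}.$$
\end{lemma}

\begin{proof}
Let $L_j=\lfloor\rho_j/q_j\rfloor$, so that $\rho_j/2\le L_jq_j\le\rho_j\le q_{j+1}$, and let
$$P=\Big\{\sum_{j=0}^Nb_jq_j:\ b_j\in\Z,\ 0\le b_j<L_j\Big\}.$$
For each $n$ we have $\sum_{j<n}(L_j-1)q_j\le\sum_{j<n}(q_{j+1}-q_j)<q_n$. Thus an element of $P$ determines its digits $b_j$. Put $\xi=|P|^{-1/2}1_P$ and $\omega=\langle\pi_0(\cdot)\xi,\xi\rangle$, so that
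$$\omega(U^mV^l)=\frac1{|P|}\sum_{u:\ u,\,u+m\in P}e(lu\theta).$$
Poisson summation in $l$ gives
\begin{equation}\label{eq:poisson}
M(R)=\frac R{|P|^2}\sum_{(u,u',m)}e^{-\pi m^2/R^2}\sum_{j\in\Z}e^{-\pi R^2((u-u')\theta-j)^2},
\end{equation}
where the outer sum is over the triples with $u,u',u+m,u'+m\in P$. All terms are nonnegative, so we may discard some of them.

Fix $n\le N$ and write $q=q_n$, $L=L_n$, $\rho=\rho_n$. Let $P_-$ and $P_+$ consist of the elements of $P$ using only digits of index less than $n$ and greater than $n$, respectively. Then $P_-\subset[0,q)$ and $|P|=|P_-|\,L\,|P_+|$. We keep the triples
$$u=v+bq+z,\qquad u'=v+b'q+z',\qquad m=v'-v+dq,$$
where $v,v'\in P_-$, $z,z'\in P_+$, and the integers $b,b',b+d,b'+d$ lie in $[0,L)$. They are admissible, and they are distinct by uniqueness of digits. For a given $d$ there are $(L-|d|)_+^2$ choices of $b,b'$. The digits of $u$ and $u'$ agree below the index $n$, so \eqref{eq:cf} gives
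$$\dist\big((u-u')\theta,\Z\big)\le\sum_{j\ge n}\frac{L_j}{q_{j+1}}\le\sum_{j\ge n}\frac1{\rho_j}\le\frac4\rho.$$
It follows from \eqref{eq:poisson} that
$$M(R)\ge R\,e^{-16\pi R^2/\rho^2}\min_{|h|<q}D(h),\qquad D(h):=\sum_{d\in\Z}\Big(1-\frac{|d|}L\Big)_+^2e^{-\pi(h+dq)^2/R^2}.$$
Let $q\le R\le\rho$ and $|h|<q$. The terms with $|d|\le R/(4q)$ have $|d|\le L/2$ and $|h+dq|\le2R$, so $D(h)\ge cR/q$. Next, comparison with integrals gives
$$\sum_de^{-\pi(h+dq)^2/R^2}\ge\frac Rq-1,\qquad\sum_d|d|\,e^{-\pi(h+dq)^2/R^2}\le C\frac{R^2}{q^2}.$$
Using $(1-t)_+^2\ge1-2t$ and $Lq\ge\rho/2$, we obtain
$$D(h)\ge\frac Rq\Big(1-\frac qR-C\frac R\rho\Big).$$
Finally, $e^{-16\pi R^2/\rho^2}\ge\max\{c,1-CR/\rho\}$, and both bounds follow.
\end{proof}

States produce test elements in the following way. Let $\omega$ be a state, and let $\lambda_k=\lambda_{-k}\ge0$ be finitely supported. As $W_k^*$ is a unimodular multiple of $W_{-k}$, the polynomial $a=\sum_k\lambda_k\overline{\omega(W_k)}W_k$ is self-adjoint, and
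\begin{equation}\label{eq:dual}
\|a\|\ge\omega(a)=\sum_k\lambda_k|\omega(W_k)|^2=\sum_{\lambda_k>0}\lambda_k^{-1}|a_k|^2.
\end{equation}
Take $\lambda_k=(2\pi|k|)^{-2}$ for $0<|k|\le R$ and normalize. This gives a self-adjoint $a\in\cB$, with frequencies $|k|\le R$, such that
\begin{equation}\label{eq:test}
\|a\|^2\ge\sum_{0<|k|\le R}\frac{|\omega(W_k)|^2}{4\pi^2|k|^2}.
\end{equation}

We now prove a truncated form of Theorem \ref{thm:brjuno}, which is needed again in Section 2. Define
$$\beta(R)=\sum_{n\ge0}\frac1{q_n}\log^+\frac{\min\{R,\rho_n\}^2}{q_n^2},\qquad R\ge1.$$
Then $\beta(\rho_N)=\sum_{n\le N}q_n^{-1}\log(q_{n+1}/q_n)$, and hence
\begin{equation}\label{eq:beta}
B_N-C\le\beta(\rho_N)\le B_N.
\end{equation}

\begin{prop}\label{prop:trunc}
Let $\theta$ be irrational.
\begin{enumerate}
\item If $a\in\cB$ has frequencies $|k|\le R$, then $\|a\|^2\le\frac{\beta(R)}{4\pi}+C$.
\item For each $N$ there is a self-adjoint $a\in\cB$ with frequencies $|k|\le\rho_N$ and $\|a\|^2\ge\frac{B_N}{4\pi}-C$.
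\end{enumerate}
\end{prop}

\begin{proof}
Write $a=\sum_n(a_n'+a_n'')$, where $a_n'$ has frequencies $q_n\le|k|<\rho_n$ and $a_n''$ has frequencies $\rho_n\le|k|<q_{n+1}$. By Lemma \ref{lem:square}, condition \eqref{eq:sigma} holds with
$$q=q_n,\qquad\sigma=q_n\big(1+C\sqrt{q_n/q_{n+1}}\big).$$
The function $\sqrt t\log(1/t)$ is bounded on $(0,1]$, so \eqref{eq:annulus} gives
\begin{equation}\label{eq:first}
\|a_n'\|^2\le\frac1{q_n}\Big(\frac1{4\pi}\log^+\frac{\min\{R,\rho_n\}^2}{q_n^2}+C\Big)\|\nabla a_n'\|_2^2.
\end{equation}
The frequencies of $a_n''$ are covered by four $q_{n+1}$-squares. Lemma \ref{lem:square} for the next convergent therefore gives
\begin{equation}\label{eq:second}
\|a_n''\|^2\le Cq_{n+1}\|a_n''\|_2^2\le\frac C{q_n}\|\nabla a_n''\|_2^2.
\end{equation}
The energies of the pieces add up to at most $1$. The first claim follows from the triangle and Cauchy--Schwarz inequalities.

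For the second claim take $\omega$ from Lemma \ref{lem:state}. We have $M\ge1$, and the intervals $[q_n,\rho_n]\subset[1,\infty)$ have disjoint interiors. Hence
\begin{align*}
\sum_{k\ne0}\frac{e^{-\pi|k|^2/\rho_N^2}}{|k|^2}|\omega(W_k)|^2&=2\pi\int_0^{\rho_N}\big(M(R)-1\big)\frac{dR}{R^3}\\
&\ge\sum_{n=0}^N\frac{2\pi}{q_n}\int_{q_n}^{\rho_n}\Big(1-\frac{q_n}R-C\frac R{\rho_n}\Big)\frac{dR}R-\pi\\
&\ge\pi\beta(\rho_N)-C.
\end{align*}
The terms with $|k|>\rho_N$ contribute at most $\rho_N^{-2}\sum_ke^{-\pi|k|^2/\rho_N^2}\le C$ to the left side. We conclude by \eqref{eq:test} and \eqref{eq:beta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:brjuno}]
The two bounds follow from Proposition \ref{prop:trunc} and \eqref{eq:beta}. If $S(\theta)<\infty$, the partial Fourier sums of any $a\in H^1$ are Cauchy in operator norm, so $a\in A_\theta$. If every element of $H^1$ is bounded, the closed graph theorem gives $S(\theta)<\infty$.
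\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frac}]
The $n$-th term of the series is $t_n=\rho_n^{2-2s}/q_n=q_{n+1}\rho_n^{-2s}$. Decompose a polynomial $a$ with $\tau(a)=0$ as in Proposition \ref{prop:trunc}. Apply \eqref{eq:annuluss} to $a_n'$ and the first inequality of \eqref{eq:second} to $a_n''$. By Cauchy--Schwarz,
$$\|a\|^2\le C(s)\Big(\sum_nt_n\Big)\sum_k|k|^{2s}|a_k|^2,$$
which proves sufficiency.

Conversely, suppose that $H^s\subset A_\theta$. By the closed graph theorem and \eqref{eq:dual}, the sums $\sum_{k\ne0}|k|^{-2s}|\omega(W_k)|^2$ are bounded over all states. For the state of Lemma \ref{lem:state}, the function $M$ is nondecreasing and $M(\rho_n)\ge cq_{n+1}$ for $n\le N$. The intervals $[\rho_n,\sqrt2\rho_n]$ have disjoint interiors, so
$$\sum_{k\ne0}\frac{|\omega(W_k)|^2}{|k|^{2s}}=\frac{2\pi^s}{\Gamma(s)}\int_0^\infty\big(M(R)-1\big)\frac{dR}{R^{1+2s}}\ge c(s)\sum_{n=0}^Nt_n-C(s).$$
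As $N$ is arbitrary, the series converges.
\end{proof}

\section{The Moser--Trudinger inequality on noncommutative tori}
The commutative result is a special case of Fontana's theorem \cite{Fon}.

\begin{theorem}
The supremum of $\int_{\R^2/\Z^2}e^{\alpha u^2}$ over real functions with $\int u=0$ and $\int|\nabla u|^2\le1$ is finite if and only if $\alpha\le4\pi$.
\end{theorem}

Elements of $L^2(\tau)$ are closed operators affiliated with the von Neumann algebra generated by $A_\theta$. So for $\alpha>0$ and $\gamma\ge2$ we can define
$$T_\theta(\alpha,\gamma)=\sup_{a\in\cB}\tau\big(e^{\alpha|a|^\gamma}\big)\in[1,\infty].$$

\begin{theorem}\label{thm:mt}\leavevmode
\begin{enumerate}
\item If $\theta=p/q$ in lowest terms, then $T_\theta(\alpha,2)<\infty$ if and only if $\alpha\le4\pi q$.
\item If $\theta$ is irrational, then $T_\theta(\alpha,2)<\infty$ for every $\alpha$.
\item $\sup_{\theta\in\R}T_\theta(4\pi,2)<\infty$.
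\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:gamma}
Let $\theta$ be irrational, let $\gamma\ge2$, and put
$$\alpha_\gamma(\theta)=\liminf_{n\to\infty}\Big(\frac{4\pi}{B_n}\Big)^{\gamma/2}\log(q_nq_{n+1})\in[0,\infty].$$
Then $T_\theta(\alpha,\gamma)$ is finite for $\alpha<\alpha_\gamma(\theta)$ and infinite for $\alpha>\alpha_\gamma(\theta)$.
\end{theorem}

\begin{remark}
For $m<n$ we have $B_n\le B_m+\log q_{n+1}\sum_{j>m}1/q_j$. Thus $B_n=o(\log q_{n+1})$ and $\alpha_2(\theta)=\infty$, in agreement with Theorem \ref{thm:mt}.
\end{remark}

The role of the decreasing rearrangement is played by the singular value function $\mu_a(s)=\inf\{t\ge0:\tau(1_{(t,\infty)}(|a|))\le s\}$. We use the following properties, for which see Fack and Kosaki \cite{FK}. If $f\ge0$ is continuous and nondecreasing, then $\tau(f(|a|))=\int_0^1f(\mu_a(s))ds$. Moreover $\mu_{a+b}(s+s')\le\mu_a(s)+\mu_b(s')$, and
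\begin{equation}\label{eq:mu}
\mu_{a+b}(s)\le\|a\|+\mu_b(s)\le\|a\|+s^{-1/2}\|b\|_2.
\end{equation}

To reach the endpoint exponent we need a discrete version of a lemma of Adams \cite{Ada}. The proof follows his.

\begin{lemma}\label{lem:adams}
Let $w_j\ge1$ and $\eps_j\ge0$, $j\ge0$, satisfy $\sum_j(w_j-1)\le K$ and $\sum_j\eps_j^2\le1$. Put
$$t_j=\Big(\sum_{i>j}\eps_i^2\Big)^{1/2},\qquad x_j=\sum_{i\le j}\sqrt{w_i}\,\eps_i+t_j.$$
Then $\sum_{j\ge0}e^{x_j^2-j}\le Ce^K$.
\end{lemma}

\begin{proof}
Let $\Lambda_j=\sum_{i\le j}w_i\in[j+1,j+1+K]$ and $F_j=\Lambda_j+1-x_j^2$. From $x_j\le\sqrt{\Lambda_j(1-t_j^2)}+t_j$ we get
$$F_j\ge\Big(t_j\sqrt{\Lambda_j}-\sqrt{1-t_j^2}\Big)^2\ge0.$$
Fix $\lambda\ge1$. Suppose that $j<l$, that $F_j,F_l\le\lambda$, and that $\Lambda_j\ge8\lambda$. Then $t_j\sqrt{\Lambda_j}\le2\sqrt\lambda$, and so $t_j^2\le1/2$. With $D=\Lambda_l-\Lambda_j+1$, Cauchy--Schwarz gives $x_l\le\sqrt{\Lambda_j}+t_j\sqrt D$. Thus
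$$\Lambda_j+D-\lambda\le x_l^2\le\Lambda_j+4\sqrt{\lambda D}+\frac D2,$$
which forces $l-j\le D\le81\lambda$. At most $8\lambda$ indices have $\Lambda_j<8\lambda$. Hence at most $90\lambda$ indices have $F_j\le\lambda$, and $\sum_je^{-F_j}\le C$. It remains to note that $x_j^2-j\le K+2-F_j$.
\end{proof}

\begin{prop}\label{prop:mt}
Let $\theta\in\R$. If \eqref{eq:sigma} holds, then $T_\theta(4\pi q^2/\sigma,2)\le C(q)$.
\end{prop}

\begin{proof}
Put $\alpha=4\pi q^2/\sigma$. Necessarily $\sigma\ge1$, so $\alpha\le4\pi q^2$. Let $r_j=qe^{j/2}$. Given $a\in\cB$, let $a^{(0)}$ be its part with $|k|<r_0$, and for $j\ge1$ let $a^{(j)}$ be its part with $r_{j-1}\le|k|<r_j$. Set $\eps_j=\|\nabla a^{(j)}\|_2$. Then
$$\alpha\|a^{(j)}\|^2\le w_j\eps_j^2,\qquad w_j=1+C(q)e^{-j/2}.$$
For $j\ge1$ this is \eqref{eq:annulus}. For $j=0$ it holds because $a^{(0)}$ has at most $4q^2$ frequencies, all nonzero.

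In the notation of Lemma \ref{lem:adams}, the part of $a$ with $|k|\ge r_j$ has $L^2$ norm at most $t_j/(2\pi r_j)$. For $s\ge e^{-j-1}$, inequality \eqref{eq:mu} therefore gives
$$\sqrt\alpha\,\mu_a(s)\le\sum_{i\le j}\sqrt{w_i}\,\eps_i+\frac{\sqrt{e\alpha}}{2\pi q}\,t_j\le x_j,$$
since $e<\pi$. Integrating over the intervals $[e^{-j-1},e^{-j}]$ and applying Lemma \ref{lem:adams},
$$\tau\big(e^{\alpha|a|^2}\big)\le\sum_{j\ge0}e^{x_j^2-j}\le C(q).\qedhere$$
\end{proof}

Sharpness rests on the power trick from the proof of Nikolskii's inequality for trigonometric polynomials.

\begin{lemma}\label{lem:nik}
Let $\theta\in\R$ and $\gamma,R\ge1$. Let $a$ be self-adjoint with frequencies $|k|\le R$, and suppose that $X:=\alpha\|a\|^\gamma\ge1$. Then
$$\tau\big(e^{\alpha|a|^\gamma}\big)\ge c(\gamma)\frac{e^X}{X^3R^2}.$$
\end{lemma}

\begin{proof}
For $j\ge1$ the polynomial $a^j$ has at most $(3jR)^2$ frequencies. Hence $\|a\|^{2j}=\|a^j\|^2\le(3jR)^2\tau(a^{2j})$. Take $m=\lfloor X\rfloor$ and $j=\lceil\gamma m/2\rceil\le\gamma m$. Then
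$$\tau(|a|^{\gamma m})\ge\|a\|^{\gamma m-2j}\tau(a^{2j})\ge\frac{\|a\|^{\gamma m}}{(3\gamma mR)^2}.$$
Keep only the $m$-th term of the exponential series, and use $X^m/m!\ge ce^X/X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mt}]
Condition \eqref{eq:sigma} holds for every $\theta$ with $q=\sigma=1$. By Lemma \ref{lem:square}, it holds with $\sigma=q$ if $\theta=p/q$, and with $q=q_n$, $\sigma=Cq_n$ for every $n$ if $\theta$ is irrational. Proposition \ref{prop:mt} now gives all the finiteness statements.

If $\theta=p/q$, then $U^q$ and $V$ commute. A character of the $C^*$-algebra they generate extends to a state $\omega$ on $A_\theta$, and $|\omega(W_k)|=1$ for $k\in q\Z\times\Z$. By \eqref{eq:test}, there are self-adjoint $a_R\in\cB$ with frequencies $|k|\le R$ and
\begin{equation}\label{eq:rational}
\|a_R\|^2\ge\frac{\log R}{2\pi q}-C(q).
\end{equation}
If $\alpha>4\pi q$, then $\alpha\|a_R\|^2\ge(2+\delta)\log R$ for some $\delta>0$ and all large $R$. Lemma \ref{lem:nik} gives $\tau(e^{\alpha a_R^2})\to\infty$.
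\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
If $\theta$ is a Brjuno number, then $\alpha_\gamma(\theta)=\infty$ and Theorem \ref{thm:brjuno} applies. Assume therefore that $B_n\to\infty$.

Let $a\in\cB$ and $R\ge1$. Write $a=a'+a''$, where $a'$ has frequencies $|k|\le R$ and $a''$ has frequencies $|k|>R$. By \eqref{eq:mu} and Proposition \ref{prop:trunc},
$$\mu_a(R^{-2})\le\Big(\frac{\beta(R)}{4\pi}+C\Big)^{1/2}\|\nabla a'\|_2+\frac1{2\pi}\|\nabla a''\|_2.$$
By Cauchy--Schwarz, with a larger $C$,
$$\mu_a(R^{-2})^\gamma\le\Psi(R):=\Big(\frac{\beta(R)}{4\pi}+C\Big)^{\gamma/2}.$$
Let $\alpha<\alpha'<\alpha_\gamma(\theta)$. By \eqref{eq:beta}, the inequality $\alpha'\Psi(R)\le2\log R$ holds at $R=\rho_n$ for all large $n$. On $[\rho_{n-1},\rho_n]$ the function $\beta$ is a constant plus $q_n^{-1}\log^+(R^2/q_n^2)$, so $\Psi$ is convex in $\log R$ there. The inequality thus holds for all large $R$. Since $\mu_a$ is nonincreasing, we obtain
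\begin{equation}\label{eq:dominate}
e^{\alpha\mu_a(s)^\gamma}\le C(\theta,\alpha',\gamma)\,s^{-\alpha/\alpha'}\qquad(0<s<1,\ a\in\cB).
\end{equation}
The right side is integrable, so $T_\theta(\alpha,\gamma)<\infty$.

Now let $\alpha>\alpha_\gamma(\theta)$. For some $\delta>0$ and infinitely many $N$, the element $a$ in the second part of Proposition \ref{prop:trunc} satisfies $\alpha\|a\|^\gamma\ge(2+\delta)\log\rho_N$. Lemma \ref{lem:nik} with $R=\rho_N$ gives $T_\theta(\alpha,\gamma)=\infty$.
\end{proof}

\begin{cor}\label{cor:examples}
For every $\gamma>2$ and $\alpha_0>0$ there is an irrational $\theta$ with $\alpha_\gamma(\theta)=\alpha_0$.
\end{cor}

\begin{proof}
Given $\lambda>0$, choose the partial quotients of $\theta$ recursively so that $\log q_{n+1}\sim\lambda q_n^{\gamma/(\gamma-2)}$. Then $B_n\sim\lambda q_n^{2/(\gamma-2)}$, and hence $\alpha_\gamma(\theta)=(4\pi)^{\gamma/2}\lambda^{1-\gamma/2}$. This takes every positive value as $\lambda$ varies.
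\end{proof}

We also obtain the best coefficient in the logarithmic, or Onofri, form of the inequality.

\begin{cor}
Let $\kappa>0$. The quantity $\log\tau(e^f)-\tau(f)-\kappa\|\nabla f\|_2^2$ is bounded above over self-adjoint $f\in H^1$ if and only if $\theta$ is irrational, or $\theta=p/q$ in lowest terms and $\kappa\ge1/(16\pi q)$.
\end{cor}

\begin{proof}
We may assume that $f=ta$ with $a\in\cB$ and $t=\|\nabla f\|_2$. Then $f\le\kappa t^2+a^2/(4\kappa)$, and both sides are functions of $a$. So sufficiency follows from Theorem \ref{thm:mt}.

For necessity let $\theta=p/q$, and take $f=\pm ta_R$ with $a_R$ as in \eqref{eq:rational} and $t=\|a_R\|/(2\kappa)$. Put $X=t\|a_R\|=2\kappa t^2$. The assumed bound gives
$$\tau(e^{t|a_R|})\le\tau(e^{ta_R})+\tau(e^{-ta_R})=O(e^{X/2}).$$
Lemma \ref{lem:nik} with $\gamma=1$ then yields $X/2-3\log X\le2\log R+O(1)$. Letting $R\to\infty$ and using \eqref{eq:rational}, we find $1/(8\pi q\kappa)\le2$.
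\end{proof}

\section{Extremals on irrational tori}
In the commutative theory, the existence of extremals at the exponent $4\pi$ is delicate, because maximizing sequences could concentrate. It was proved by Carleson and Chang \cite{CC} for the disk and by Li \cite{Li} for closed surfaces. On irrational tori the estimates above give compactness directly.

\begin{theorem}\label{thm:ext}
Let $\theta$ be irrational.
\begin{enumerate}
\item If $\gamma\ge2$ and $0<\alpha<\alpha_\gamma(\theta)$, then $T_\theta(\alpha,\gamma)$ is attained in $\cB$. In particular, $T_\theta(\alpha,2)$ is attained for every $\alpha>0$.
\item If $\theta$ is a Brjuno number, the embedding $H^1\subset A_\theta$ is compact, and some $a\in\cB$ satisfies $\|a\|^2=S(\theta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By its description in Fourier coefficients, $\cB$ is compact in $L^2(\tau)$. We may thus take a maximizing sequence $b_j$ converging in $L^2(\tau)$ to some $a\in\cB$. For $0<\delta<s$,
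$$\mu_a(s+\delta)-\delta^{-1/2}\|b_j-a\|_2\le\mu_{b_j}(s)\le\mu_a(s-\delta)+\delta^{-1/2}\|b_j-a\|_2.$$
So $\mu_{b_j}\to\mu_a$ at each point of continuity of $\mu_a$, hence almost everywhere. The functions $e^{\alpha\mu_{b_j}^\gamma}$ are uniformly bounded if $\theta$ is a Brjuno number, and they satisfy \eqref{eq:dominate} otherwise. Dominated convergence proves the first claim.

Let $\theta$ be a Brjuno number. By \eqref{eq:first} and \eqref{eq:second}, the part of any $a\in\cB$ with frequencies $|k|\ge q_N$ has squared operator norm at most
$$C\sum_{n\ge N}\frac{1+\log q_{n+1}}{q_n},$$
which tends to zero as $N\to\infty$. The embedding is therefore a norm limit of operators of finite rank. So $\cB$ is compact in $A_\theta$, and the second claim follows.
\end{proof}

Two endpoint questions are not decided here. We do not determine when $T_\theta(\alpha_\gamma(\theta),\gamma)$ is finite for $\gamma>2$, nor whether $T_{p/q}(4\pi q,2)$ is attained. It would also be interesting to know whether the bounded function $S(\theta)-B(\theta)/4\pi$, defined on the Brjuno numbers, has a continuous extension after a suitable normalization of the Brjuno sum.

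Finally, our proofs use continued fractions throughout. A noncommutative torus of higher dimension depends on a skew-symmetric matrix, and an analogue of Lemma \ref{lem:state} would require nested families of almost commuting sublattices, for which there is no equally canonical choice.

\end{document}
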